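\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[A Short Construction of Lowe's Foliations]{A Short Construction of Lowe's Foliations by Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed hyperbolic 3-manifold. Lowe proved that, as the metric is deformed, the totally geodesic foliation of the Grassmann bundle $Gr_2(M)$ deforms to a conjugate foliation by lifted minimal surfaces, for as long as $|A|^2+\Ric(\nu,\nu)$ stays negative on the leaves. We give a short proof. The leaves are moved by the contraction principle. A maximum principle argument in the Klein model then shows that every continuous equivariant family of minimal immersions of the geodesic planes gives a foliation. The proof solves no Plateau problem and does not require negative sectional curvature.
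\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
In negative curvature, the orbit foliation of the geodesic flow does not depend on the metric.

\begin{thm}[Gromov \cite{Gro00}]\label{geodesic}
If a negatively curved manifold $N$ is homeomorphic to a closed hyperbolic manifold $M$, then some homeomorphism between their unit tangent bundles carries the orbits of one geodesic flow to those of the other.
\end{thm}

Lowe \cite{Low21} found a counterpart of Theorem \ref{geodesic} for minimal surfaces. Let $(M,g_{hyp})$ be a closed hyperbolic 3-manifold, and let $Gr_2(M)$ be its bundle of tangent 2-planes. An immersed surface lifts to $Gr_2(M)$ by its tangent planes, and the lifts of the totally geodesic planes form a foliation $\mathcal F$. For a surface with unit normal $\nu$ and second fundamental form $A$, put
\[
q=|A|^2+\Ric(\nu,\nu).
\]
Our purpose is to give a simpler proof of Lowe's main result \cite[Theorem 1.2]{Low21}, in the following form.

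\begin{thm}\label{main}
Let $g_t$, $t\in[0,1]$, be a smooth path of Riemannian metrics on $M$ starting at $g_{hyp}$. There is $T\in(0,1]\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item For each $t\in[0,1]$ with $t<T$, the bundle $Gr_2(M)$ has a foliation $\mathcal F_t$ by lifts of immersed $g_t$-minimal planes on which $q<0$. A self-homeomorphism $\Phi_t$ of $Gr_2(M)$ carries the leaves of $\mathcal F$ to those of $\mathcal F_t$.
\item If $T<\infty$ and $t_n\nearrow T$, there are immersed $g_{t_n}$-minimal planes $S_n$ lifting to leaves of $\mathcal F_{t_n}$, and points $p_n\in S_n$, such that $q(p_n)$ tends to $0$ from below.
\end{enumerate}
\end{thm}

\begin{rem}
Lowe assumes that the $g_t$ have negative sectional curvature. We do not need this.
\end{rem}

\begin{rem}
Foliation charts are homeomorphisms, as in \cite[\S5.2]{Low21}. Our leaves are smooth, and they depend continuously on their tangent planes in the sense of smooth convergence on compact sets. No differentiability across the leaves is asserted.
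\end{rem}

Lowe obtains each leaf as a limit of least area disks, following Anderson \cite{And83}. He traps these disks between mean-convex barriers, and uses Schoen's curvature estimate \cite{Sch83} to show that they are graphs over the leaves at an earlier time. Uniqueness, area minimization and disjointness are carried along in an induction on $t$. Tangencies are then excluded in three cases, according to how two circles at infinity meet.

We split the problem into two independent parts. The first is to move the leaves. The Jacobi operator of a leaf is $\Delta+q$, so a bound $q\le-\epsilon$ makes it uniformly invertible, and the leaves continue by the contraction principle. The second is to show that the leaves foliate. The main observation of this paper is that this is automatic: it holds for \emph{any} continuous equivariant family of minimal immersions of the geodesic planes, with no assumption of stability, embeddedness or closeness to an earlier foliation. Thus no information about the relative position of the leaves has to be propagated in $t$.

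Besides standard Schauder theory, the proof of Theorem \ref{main} uses the Hartman--Wintner theorem, invariance of domain and the Jordan curve theorem.

\subsection{Applications}
Lowe also proves an intrinsic version of his theorem \cite[Theorem 3.4]{Low21}, which asserts in addition that the leaves are unique and area minimizing in the universal cover. These properties play no part in our construction. We deduce them from it in Section \ref{applications}.

\subsection{Related Work}
For metrics close to the hyperbolic one, minimal deformations of the totally geodesic leaves were first constructed by Gromov \cite{Gro91}, in all dimensions. We know of no proof of Theorem \ref{main} other than Lowe's.

Alvarez, Lowe and Smith \cite{ALS} constructed analogous foliations by surfaces of constant extrinsic curvature; see also the survey \cite{Alv25}. Recently Alvarez, Lefeuvre, Lowe and Smith \cite{ALLS} treated compact Riemannian 3-balls with mean-convex boundary. They show that if every round circle in the boundary spans a unique minimal disk, and these disks are strictly stable, then the lifted disks form a smooth foliation. Proposition \ref{foliate} below is a topological relative of their result. It gives less regularity, but it applies to complete noncompact leaves and assumes neither uniqueness nor stability.

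\section{Outline and Acknowledgements}

Section \ref{construction} proves Theorem \ref{main}. The leaves are constructed in \S\S\ref{jacobi}--\ref{leaves} and shown to foliate in \S\S\ref{local}--\ref{give}. Section \ref{applications} recovers the intrinsic version. Numbered references to \cite{Low21} follow the arXiv version, and no result of that paper is used.

Several of the ideas are borrowed. From Lowe \cite{Low21} we take the continuation in steps of uniform length, the sweepout by leaves whose boundary circles are parallel, and the use of nodal domains to exclude tangencies. The nodal argument goes back to Rad\'o \cite{Rad33}; Hoffman, Mart\'in and White \cite{HMW} develop it for general minimal foliations. Its combination with invariance of domain appears in \cite{ALS,Alv25}. Perturbing a minimal surface by inverting its Jacobi operator is standard (see \cite{Whi91}), as is sliding a family of minimal surfaces until a last contact.

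\section{Construction of the Foliations}\label{construction}

We identify the universal cover of $M$ with the Klein model of $\mathbb H^3$. This is the open unit ball $B\subset\mathbb R^3$, on which $\Gamma=\pi_1(M)$ acts. A metric on $M$ and its lift to $B$ get the same name. The totally geodesic planes are the flat disks in which affine planes meet $B$, and we write $\mathcal P$ for the set of them. The notations $|x|$, $\overline P$ and $\partial P$ refer to the Euclidean structure.

A point of $Gr_2(B)\cong B\times\mathbb{RP}^2$ is the same as a pair $(P,x)$ with $x\in P\in\mathcal P$. The leaves of the lift of $\mathcal F$ are obtained by fixing $P$.

\begin{defn}\label{family}
Let $g$ be a metric on $M$. A \emph{$g$-minimal family} is a collection of smooth $g$-minimal immersions $f_P:P\to B$, one for each $P\in\mathcal P$, such that
\begin{enumerate}
\item $f_{\gamma P}\circ\gamma=\gamma\circ f_P$ for all $\gamma\in\Gamma$;
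\item $f_P(x)$ and its derivatives of all orders in $x\in P$ depend continuously on $(P,x)$.
\end{enumerate}
We write $S_P=f_P(P)$. The \emph{Gauss map} of the family is
\[
\tilde\Phi:Gr_2(B)\to Gr_2(B),\qquad \tilde\Phi(P,x)=df_P(T_xP).
\]
\end{defn}

For such a family, $q$ descends to a continuous function on the compact space $Gr_2(M)$. So does the hyperbolic distance from $x$ to $f_P(x)$, which is therefore bounded. Hyperbolic balls of a fixed radius become small in the Euclidean sense near $\partial B$, so
\begin{equation}\label{boundary}
|f_P(x)-x|\to0\quad\text{as }|x|\to1,\text{ uniformly in }P.
\end{equation}
In particular $f_P$ is proper, and extends continuously to $\overline P$ by the identity on $\partial P$.

Theorem \ref{main} follows from the next two propositions.

\begin{prop}\label{continue}
Fix the path $g_t$ and $\epsilon>0$. There is $\delta>0$ such that, for all $s,t\in[0,1]$ with $|t-s|\le\delta$, the existence of a $g_s$-minimal family with $q\le-\epsilon$ implies the existence of a $g_t$-minimal family with $q\le-\epsilon/2$.
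\end{prop}

\begin{prop}\label{foliate}
For any metric $g$ on $M$, the Gauss map of any $g$-minimal family is a homeomorphism.
\end{prop}

\subsection{The Jacobi Operator}\label{jacobi}
In this subsection and the next, we fix a $g_s$-minimal family with $q\le-\epsilon$. A constant is \emph{uniform} if it depends only on $\epsilon$, the path of metrics, and the order of any derivatives involved. Fix $P\in\mathcal P$ and a unit normal $\nu$ along $f_P$. Give $P$ the metric $f_P^*g_s$, which is complete because $f_P$ is proper.

Since $|A|^2\le-\Ric(\nu,\nu)$, the second fundamental form is uniformly bounded. So each point of $P$ has a neighborhood whose image is, in ambient normal coordinates, a graph of uniformly bounded $C^2$ norm over a disk of uniform radius in the tangent plane. This graph solves the minimal surface equation, and interior Schauder estimates bound all its higher derivatives on a smaller disk.

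Hence there is a uniform $r>0$ such that geodesic normal coordinates $z$ centered at any point of $P$ are defined for $|z|<2r$. In these charts the metric is uniformly positive definite, and the projections to $M$ of $f_P$ and $\nu$ have uniformly bounded derivatives of every order. Put $\alpha=1/2$. Let $\|u\|_{k,\alpha}$ be the supremum, over all these charts, of the $C^{k,\alpha}$ norm of $u$ on $\{|z|\le r\}$. Let $C^{k,\alpha}(P)$ be the Banach space on which this norm is finite.

\begin{lem}\label{inverse}
The operator $L=\Delta+q:C^{2,\alpha}(P)\to C^{0,\alpha}(P)$ is invertible, and $\|L^{-1}\|\le K$ for a uniform $K$.
\end{lem}

\begin{proof}
Let $u\in C^{2,\alpha}(P)$, and suppose that $m=\sup u>0$. For small $\eta>0$, take a chart centered at a point where $u>m-\eta r^2$. The maximum of $u-\eta|z|^2$ on $\{|z|\le r\}$ is attained in the interior. At that point $u>m-\eta r^2$ and $\Delta u\le C\eta$ with $C$ uniform, so
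\[
Lu\le C\eta-\epsilon(m-\eta r^2).
\]
Letting $\eta\to0$, and arguing likewise with $-u$, we get $\epsilon\sup|u|\le\sup|Lu|$. The interior Schauder estimates \cite[Theorem 6.2]{GT} now give $\|u\|_{2,\alpha}\le K\|Lu\|_{0,\alpha}$.

Given $\psi\in C^{0,\alpha}(P)$, exhaust $P$ by smooth compact disks and solve $Lu_j=\psi$ on them with zero boundary values. This is possible because $q<0$ \cite[Theorem 6.14]{GT}. The maximum principle gives $|u_j|\le\epsilon^{-1}\sup|\psi|$. By the interior estimates, a subsequence converges to a solution $u\in C^{2,\alpha}(P)$ of $Lu=\psi$.
\end{proof}

\subsection{Construction of Leaves}\label{leaves}

\begin{proof}[Proof of Proposition \ref{continue}]
For $u\in C^{2,\alpha}(P)$, consider the normal graph
\[
f_P^u(x)=\exp^{g_s}_{f_P(x)}\big(u(x)\nu(x)\big).
\]
There is a uniform $\rho_0>0$ such that this is an immersion when $\|u\|_{2,\alpha}\le\rho_0$. Let $H_t(u)$ be its mean curvature (the trace of $A$) in the metric $g_t$, and let $q_t(u)$ be its function $q$ in that metric. Then $H_s(0)=0$, and the linearization $DH_s(0)$ is the Jacobi operator $L$ \cite[Chapter 1]{CM}.

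In each of our charts, $H_t(u)$ and $q_t(u)$ are smooth functions of $(t,z,u,Du,D^2u)$ with uniformly bounded derivatives. By the mean value theorem there is a uniform $C$ such that, for $\|u\|_{2,\alpha}\le\rho_0$,
\begin{gather*}
\|H_t(0)\|_{0,\alpha}\le C|t-s|,\\
\|DH_t(u)-L\|+\sup|q_t(u)-q|\le C\big(|t-s|+\|u\|_{2,\alpha}\big).
\end{gather*}
Choose uniform constants $0<\delta\le\rho\le\rho_0$ with
\[
2C\rho\le\min\Big(\frac1{2K},\frac\epsilon2\Big),\qquad KC\delta\le\frac\rho2,
\]
and let $|t-s|\le\delta$. On the ball $\|u\|_{2,\alpha}\le\rho$, the map $u\mapsto u-L^{-1}H_t(u)$ has derivative of norm at most $1/2$, and it moves $0$ by at most $\rho/2$. It is therefore a contraction of this ball. So there is a \emph{unique} $u_P$ with
\begin{equation}\label{solution}
H_t(u_P)=0,\qquad\|u_P\|_{2,\alpha}\le\rho,
\end{equation}
and it satisfies $q_t(u_P)\le-\epsilon/2$. By elliptic regularity $u_P$ is smooth, with uniform bounds on its derivatives of every order.

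We check that the immersions $f_P^{u_P}$ form a $g_t$-minimal family. By uniqueness in \eqref{solution}, they do not depend on the sign of $\nu$, and they are $\Gamma$-equivariant. For continuity, let $P_n\to P$, and identify $P_n$ with $P$ by hyperbolic isometries tending to the identity. Then $f_{P_n}\to f_P$ smoothly on compact sets. The induced metrics, their normal charts and (with suitable signs) the unit normals converge in the same way. By Arzel\`a--Ascoli, every subsequence of the $u_{P_n}$ has a further subsequence converging smoothly on compact sets. Its limit satisfies \eqref{solution} and so equals $u_P$. Thus $u_{P_n}\to u_P$ smoothly on compact sets, as required.
\end{proof}

\subsection{How Minimal Surfaces Meet}\label{local}
We turn to Proposition \ref{foliate}, and from now on fix an arbitrary metric $g$ and $g$-minimal family. We need the classical local description of the intersection of two minimal surfaces. Recall that a minimal immersion is a conformal harmonic map in isothermal coordinates.

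\begin{lem}\label{cross}
Let $S$ be an embedded minimal surface, $p\in S$, and let $w$ be the signed distance to $S$ near $p$. Let $\phi$ be a conformal harmonic map defined near $0\in\mathbb C$, with $\phi(0)=p$. Then either $w\circ\phi$ vanishes near $0$, or
\begin{equation}\label{expansion}
w\circ\phi(z)=\re(cz^k)+o(|z|^k)\quad\text{for some }c\ne0,\ k\ge1.
\end{equation}
In the second case $w\circ\phi$ takes both signs arbitrarily near $0$, and $k\ge2$ if $\phi$ is tangent to $S$ at $0$.
\end{lem}

\begin{proof}
Minimality of $S$ gives $\Delta w=O(|w|)$. Also $|\nabla w|=1$, so $\Hess w(\nabla w,\cdot)=0$. For a tangent plane $\Pi$ with unit normal $n$, the component of $n$ orthogonal to $\nabla w$ has length $\big|dw|_\Pi\big|$. Therefore
\[
\tr_\Pi\Hess w=\Delta w-\Hess w(n,n)=O\big(|w|+\big|dw|_\Pi\big|^2\big).
\]
Since $\phi$ is conformal and harmonic, $v=w\circ\phi$ satisfies $|\Delta v|\le C(|v|+|\nabla v|)$ near $0\in\mathbb C$. The theorem of Hartman and Wintner \cite{HW53} says that a solution of this inequality with $v(0)=0$ either vanishes near $0$ or has the form \eqref{expansion}. The last sentence of the lemma follows from \eqref{expansion}.
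\end{proof}

\subsection{Parallel Planes}\label{parallel}
Fix a unit vector $\xi\in\mathbb R^3$. Put $\ell(x)=\langle x,\xi\rangle$, and $P_a=B\cap\{\ell=a\}$ for $|a|<1$. Define $F:\overline B\to\overline B$ to be $f_{P_a}$ on each $P_a$ and the identity on $\partial B$. It is continuous by \eqref{boundary}, and it maps $B$ into $B$.

\begin{lem}\label{slide}
$F$ is a homeomorphism.
\end{lem}

\begin{proof}
Let $m\ge0$ be the maximum of $\ell(y)-\ell(x)$ on the compact set
\[
\{(x,y)\in\overline B\times\overline B: F(x)=F(y)\}.
\]
Suppose that $m>0$, and choose a maximizing pair $(x,y)$ with $|x|$ as large as possible. Since $x\ne y$, both points lie in $B$, say $x\in P_a$ and $y\in P_b$. Let $S$ be the embedded image under $F$ of a small neighborhood of $y$ in $P_b$. Apply Lemma \ref{cross} to $S$ and to $f_{P_a}$ at $x$.

If $w\circ f_{P_a}$ vanishes near $x$, then every $x'\in P_a$ near $x$ is the first entry of a maximizing pair. Some such $x'$ has $|x'|>|x|$, contrary to our choice.

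Otherwise there is a short path $\sigma$ in $P_a$, near $x$, at whose ends $w\circ F$ has opposite signs. The same is true of the translated path $\sigma-\eta\xi\subset P_{a-\eta}$ for small $\eta>0$. So $F$ maps a point of $P_{a-\eta}$ into $S\subset F(P_b)$. As $b-(a-\eta)>m$, this is again a contradiction.

Hence $m=0$, and by symmetry points with the same image lie on the same level of $\ell$. It follows that $F|_B$ is locally injective. Indeed, suppose that $x_n\ne y_n$ both tend to $x\in P_a$ and $F(x_n)=F(y_n)$. Then $x_n$ and $y_n$ lie in one disk $P_{a_n}$. By Definition \ref{family}(2), $df_{P_a}$ at $x$ annihilates any limit of $(y_n-x_n)/|y_n-x_n|$, which is impossible for an immersion.

By invariance of domain, $F:B\to B$ is a local homeomorphism. It is proper, hence a covering map, hence bijective because $B$ is simply connected. So $F$ is a continuous bijection of the compact ball $\overline B$.
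\end{proof}

Every $P\in\mathcal P$ is some $P_a$ for a suitable $\xi$, so every $f_P$ is a proper embedding. Moreover, the function
\[
h=\ell\circ F^{-1}:\overline B\to[-1,1]
\]
is continuous, equals $\ell$ on $\partial B$, and has the minimal surfaces $S_{P_a}$ as its level sets in $B$. Since $F$ is a homeomorphism, the two sides of $S_{P_a}$ are $\{h>a\}$ and $\{h<a\}$. Near any point of $S_{P_a}$ we may therefore choose the signed distance $w$ to have the same sign as $h-a$.

\begin{lem}\label{maximum}
Let $\phi$ be a conformal harmonic map from a connected surface without boundary to $(B,g)$. If $h\circ\phi$ attains its maximum or its minimum, then it is constant.
\end{lem}

\begin{proof}
Near a point where the extreme value $a$ is attained, $h\circ\phi-a$ does not change sign. By Lemma \ref{cross} it vanishes near that point. So $\{h\circ\phi=a\}$ is open as well as closed.
\end{proof}

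\subsection{The $S_P$ Give a Foliation}\label{give}

\begin{lem}\label{rado}
If $P\ne Q$, then $S_P$ and $S_Q$ are nowhere tangent.
\end{lem}

\begin{proof}
Choose $\xi$ and $a$ with $P=P_a$, and let
\[
u=h\circ f_Q-a:\overline Q\to\mathbb R,\qquad U^\pm=\{x\in\overline Q:\pm u(x)>0\}.
\]
The function $u$ is continuous, and equals $\ell-a$ on the circle $\partial Q$.

We first show that $U^+$ and $U^-$ are connected, if nonempty. A component of $U^+$ that missed $\partial Q$ would be an open subset of $Q$ with $u=0$ on its frontier. Then $u$ would be nonconstant on it and attain a positive maximum there, contrary to Lemma \ref{maximum}. So every component of $U^+$ meets $U^+\cap\partial Q$. This set is the intersection of a circle with an open half-space, and is connected. Hence $U^+$ is connected, and the same argument applies to $U^-$.

Next, the set of points of $Q$ near which $u$ vanishes identically is open. It is also closed in $Q$: at a limit of such points $w\circ f_Q$ vanishes to infinite order, which excludes \eqref{expansion}. It is not all of $Q$, because $\partial Q\ne\partial P$. So it is empty.

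Now suppose that $S_Q$ is tangent to $S_P$ at $f_Q(x)$. Then \eqref{expansion} holds at $x$ with $k\ge2$. So there are four short radial segments $I_1,I_2,I_3,I_4$ issuing from $x$, in this cyclic order, such that away from $x$ the segments $I_1,I_3$ lie in $U^+$ and $I_2,I_4$ lie in $U^-$. Join $I_1$ to $I_3$ by a simple arc in $U^+$ that meets them only at its ends. This produces a Jordan curve $J\subset U^+\cup\{x\}$ in the affine plane containing $Q$, which agrees with $I_1\cup I_3$ near $x$.

The curve $J$ cuts a small disk about $x$ into two sectors. They lie in different components of the complement of $J$, since $x$ is on the frontier of both components. One sector meets $I_2$ and the other meets $I_4$. This is impossible, because $U^-$ is connected and disjoint from $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{foliate}]
If $\tilde\Phi(P,x)=\tilde\Phi(Q,y)$, then $P=Q$ by Lemma \ref{rado}, and $x=y$ because $f_P$ is an embedding. So $\tilde\Phi$ is a continuous injection of the connected manifold $Gr_2(B)$ into itself. It is open by invariance of domain. It is proper by \eqref{boundary}, so its image is also closed. Hence it is a homeomorphism.
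\end{proof}

\subsection{Proof of Theorem \ref{main}}
Call $t\in[0,1]$ \emph{good} if there is a $g_t$-minimal family with $q<0$. By compactness of $Gr_2(M)$, the maximum of $q$ on such a family is attained and negative. So the set of good times is open in $[0,1]$, by Proposition \ref{continue}. It contains $0$, since the inclusions $P\subset B$ form a $g_{hyp}$-minimal family with $q=-2$. Let $T>0$ be the first time that is not good, or $T=\infty$ if there is none.

For each $t\in[0,1]$ with $t<T$, choose a $g_t$-minimal family with $q<0$. Its Gauss map is $\Gamma$-equivariant, and is a homeomorphism by Proposition \ref{foliate}. It descends to a homeomorphism $\Phi_t$ of $Gr_2(M)$. Put $\mathcal F_t=\Phi_t(\mathcal F)$; its charts are those of $\mathcal F$ composed with $\Phi_t$. Its leaves are the lifts of the immersed minimal planes $S_P\to M$. This proves (1).

Suppose that $T<\infty$ and $t_n\nearrow T$. Let $m_n<0$ be the maximum of $q$ on the family chosen at time $t_n$. If $m_n\le-\epsilon$ for some $\epsilon>0$ and infinitely many $n$, then Proposition \ref{continue}, applied with $s=t_n$ close to $T$, would show that $T$ is good. So $m_n\to0$. Taking $p_n$ to be a point where $m_n$ is attained, and $S_n$ the corresponding plane, proves (2). \qed

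\section{Applications}\label{applications}

\subsection{Uniqueness and Area Minimization}
The following corollary shows in particular that $\mathcal F_t$ does not depend on our choices, and that it agrees with Lowe's foliation.

\begin{cor}\label{unique}
For any $g$-minimal family and any $P\in\mathcal P$:
\begin{enumerate}
\item $S_P$ is the only properly embedded minimal plane in $(B,g)$ at finite Hausdorff distance from $P$;
\item a disk $D\subset S_P$ bounded by a piecewise smooth Jordan curve has least area among all disks in $(B,g)$ with the same boundary.
\end{enumerate}
\end{cor}

\begin{proof}
Write $P=P_a$, and let $h$ be as in \S\ref{parallel}. A plane $\Sigma$ as in (1) accumulates on $\partial B$ only along $\partial P$, so $h|_\Sigma$ tends to $a$ at infinity. By Lemma \ref{maximum}, $h=a$ on $\Sigma$. Thus $\Sigma$ is an open and closed subset of $S_P$, and equals it.

For (2) we use Morrey's theorem \cite{Mor48}: in the universal cover of a closed Riemannian manifold, a piecewise smooth Jordan curve bounds a least area disk, given by a map that is continuous up to the boundary and conformal and harmonic inside. Let $\phi$ be such a disk for $\partial D$. Since $h\circ\phi=a$ on the boundary, Lemma \ref{maximum} shows that $\phi$ maps into the plane $S_P$. Its boundary winds once around each interior point of $D$, so its image contains $D$. Its area is therefore at least that of $D$.
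\end{proof}

\subsection{The Intrinsic Version}
Together with Theorem \ref{main} and Corollary \ref{unique}, the next statement gives all of \cite[Theorem 3.4]{Low21}.

\begin{cor}
Let $\epsilon>0$. Suppose that, for every $t\in[0,1]$ and $P\in\mathcal P$, some properly embedded $g_t$-minimal plane with $q\le-\epsilon$ lies at finite Hausdorff distance from $P$. Then $T=\infty$, these planes are the $S_P$, and the Hausdorff distances are bounded independently of $t$ and $P$.
\end{cor}

\begin{proof}
By Corollary \ref{unique}(1), every $g_t$-minimal family consists of the given planes, and so has $q\le-\epsilon$. Proposition \ref{continue} can therefore be iterated with one fixed $\delta$, and reaches any $t$ from $0$ in at most $\lceil1/\delta\rceil$ steps. By \eqref{solution}, each step moves points a distance at most $\rho$ in one of the metrics $g_s$. These metrics are uniformly bi-Lipschitz to one another, which gives the bound.
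\end{proof}

\end{document}
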